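\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On multiplier processes under weak moment assumptions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Mendelson's gaussian bound on multiplier processes indexed by sufficiently symmetric subsets of $\R^n$. The bound allows a multiplier in $L_{q_0}$, $q_0>2$, and a random vector whose coordinates have only $\sim \log n$ subgaussian moments. We move the heavy tails of the vector into the multiplier and then compute one exponential moment. The original formulation omits a condition, that the number of moments is at least $2q_0/(q_0-2)$. We prove the bound whenever that condition holds, and show that it is false otherwise.
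\end{abstract}

\section{Introduction}
In regression problems, the interaction between the noise and the design is governed by a multiplier process. To describe it, consider a random vector $X=(x_1,...,x_n)$ and a random variable $\xi$ with an arbitrary joint distribution, and an iid sample $(X_i,\xi_i)_{i=1}^N$ from that distribution. Given $V \subset \R^n$, one would like to compare
$$
{\cal M}_N(V)=\E \sup_{v \in V} \left|\frac{1}{\sqrt{N}} \sum_{i=1}^N \bigl(\xi_i \inr{X_i,v} - \E \xi \inr{X,v}\bigr) \right|
$$
with the gaussian width $\ell_*(V)=\E\|G\|_{V^\circ}$. Here $\|z\|_{V^\circ}=\sup_{v \in V}|\inr{v,z}|$, and $G=(g_1,...,g_n)$ has independent, standard gaussian coordinates.

Much is known when $\xi$ and $X$ are independent (see, e.g., \cite{HW}). Without independence, a chaining argument from \cite{M16} gives a gaussian estimate for every $V$, provided that $X$ is isotropic and subgaussian and that $\xi \in L_{q_0}$ for some $q_0>2$. Mendelson \cite{M17} discovered that far less is required of $X$ if $V$ has enough symmetries. His result uses the following two notions.

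\begin{Definition} \label{def:main}
For $p \geq 1$, the local subgaussian norm of a random variable $x$ is
$$
\|x\|_{(p)}=\sup_{1 \leq q \leq p} \frac{\|x\|_{L_q}}{\sqrt{q}}.
$$
Write $z_1^* \geq ... \geq z_n^*$ for the ordered absolute values of the coordinates of $z \in \R^n$. A norm on $\R^n$ is $K$-unconditional if $\|z\| \leq K\|w\|$ whenever $z_k^* \leq w_k^*$ for all $1 \leq k \leq n$.
\end{Definition}
The definition in \cite{M17} also includes a condition on permutations of the coordinates, which is a special case of this one.

\vskip0.4cm
Our aim is a simple proof of the main result of \cite{M17}, in the following form.

\begin{Theorem} \label{thm:main}
Let $q_0>2$, set $r=2q_0/(q_0-2)$ and let $p \geq r$. Assume that
\begin{description}
\item{$\bullet$} $V \subset \R^n$ and the norm $\|\cdot\|_{V^\circ}$ is $K$-unconditional;
\item{$\bullet$} $\xi \in L_{q_0}$;
\item{$\bullet$} $\|x_j\|_{(p)} \leq L$ for every $1 \leq j \leq n$.
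\end{description}
Then, for an absolute constant $c$ and every $N \geq 1$,
$$
{\cal M}_N(V) \leq c K^2 L \sqrt{r}\, n^{1/p} \, \|\xi\|_{L_{q_0}} \ell_*(V).
$$
\end{Theorem}

When $p=c_1\log n$ one has $n^{1/p}=e^{1/c_1}$. Thus, for any choice of the absolute constant $c_1$,
\begin{equation} \label{eq:original}
{\cal M}_N(V) \leq c_2(K,L,q_0) \|\xi\|_{L_{q_0}} \ell_*(V),
\end{equation}
which is the assertion of Theorem 1.6 in \cite{M17} (we refer to the arXiv version throughout). The isotropy of $X$, assumed there, is not needed.

\begin{Remark}
The condition $p \geq r$ is the one under which H\"{o}lder's inequality places $\xi x_j$ in $L_2$. For $p=c_1\log n$ it holds automatically once $n \geq n_0(q_0)$. It is not stated in \cite{M17}, but it has to be added: by Theorem \ref{thm:necessary}, if $p<r$ then \eqref{eq:original} is false, even for isotropic vectors and $K=L=1$. Hence Theorem \ref{thm:main} covers every choice of $n$, $q_0$, $K$ and $L$ for which the original assertion is true.
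\end{Remark}

We keep the first and last steps of Mendelson's argument. Let $(\eps_i)_{i=1}^N$ be independent random signs, independent of the sample, and put
\begin{equation} \label{eq:Z}
Z=(Z_1,...,Z_n)=\frac{1}{\sqrt{N}}\sum_{i=1}^N \eps_i \xi_i X_i.
\end{equation}
By symmetrization it is enough to bound $\E\|Z\|_{V^\circ}$, and by unconditionality it is enough to show that $Z_k^*$ is at most of the order of $\sqrt{\log(en/k)}$, simultaneously for all $k$.

That estimate is where the work lies. In \cite{M17} it is obtained by restricting to an event on which the rearranged multipliers are well behaved, splitting each Bernoulli sum into its large and small terms, and proving separate moment bounds for the two corresponding parts of the rearranged sample. A union bound and an integration of tails follow.

The proof given here replaces all of this with two observations. First, $Z$ depends only on the product $\xi X$, so one may divide $X$ by a random scalar and multiply $\xi$ by the same scalar. A suitable choice makes every coordinate of the new vector subgaussian. Second, for such a vector the Laplace transform of $Z_j$ has a gaussian bound once the empirical second moment of the multiplier is subtracted in the exponent. This follows from the numerical inequality $e^{-a^2}\cosh(ab) \leq 1+a^2e^{b^2}$. The sample is never rearranged or split.

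Subtracting a quadratic term in the exponent is the basic idea of the theory of self-normalized sums; see de la Pe\~{n}a, Klass and Lai \cite{PKL}, and Bercu and Touati \cite{BT} for a version that combines empirical and expected squares. It has been applied to heavy-tailed regression in, e.g., \cite{OT}. The usual choice would be the sum of the squares of the summands of $Z_j$, which changes with $j$. What matters here is that a single term, involving only the multiplier, serves all the coordinates. Our rescaling is a variant of the classical truncation according to the $\ell_\infty^n$ norm, used recently in \cite{Ch} to study the largest coordinates of sums of heavy-tailed vectors; unlike truncation, it leaves no remainder. Finally, bounding order statistics by an average of exponentials is a standard device (see, e.g., \cite{BLT}).

\vskip0.4cm
As for notation, $c$ and $C$ stand for positive absolute constants, not necessarily the same at each appearance, and $A \lesssim B$ or $B \gtrsim A$ abbreviates $A \leq CB$. Logarithms are natural, and $B_1^n$ is the unit ball of $\ell_1^n$.

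\section{Proof of Theorem \ref{thm:main}}
We begin by moving the heavy tails of $X$ into the multiplier.

\begin{Lemma} \label{lemma:rescale}
Under the assumptions of Theorem \ref{thm:main}, one may write $\xi X=\eta Y$, where the scalar $\eta$ and the vector $Y=(y_1,...,y_n)$ are functions of $(X,\xi)$ and
$$
\max_{1 \leq j \leq n} \bigl(\E \eta^2 e^{y_j^2}\bigr)^{1/2} \leq 15 L \sqrt{r}\, n^{1/p}\|\xi\|_{L_{q_0}}.
$$
\end{Lemma}

\proof Multiplying $X$, $L$ and $\eta$ by the same positive number, we may assume that $Ln^{1/p}=1/e$. In particular, $L \leq 1$. Set
$$
R=\max\Bigl\{1,\frac{\|X\|_\infty}{\sqrt{p}}\Bigr\}, \qquad \eta=3\sqrt{r}R\,\xi, \qquad Y=\frac{X}{3\sqrt{r}R}.
$$
Fix $j$ and let $u=x_j/R$. Then $\|u\|_{L_q} \leq \sqrt{q}$ for {\it every} $q \geq 1$: when $q \leq p$ because $|u| \leq |x_j|$, and when $q>p$ because $|u| \leq \sqrt{p}$. Since $k^k \leq e^k k!$,
$$
\E e^{u^2/18} \leq 1+\sum_{k \geq 1} \frac{(2k)^k}{18^k k!} \leq \sum_{k \geq 0} (e/9)^k \leq 2.
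$$
Moreover, $R^r \leq R^p \leq 1+p^{-p/2}\sum_{l=1}^n |x_l|^p$ and $e^{u^2/18} \leq e^p$. Therefore,
$$
\E R^r e^{ry_j^2/2}=\E R^r e^{u^2/18} \leq 2+e^p nL^p=3.
$$
As $2/q_0+2/r=1$, H\"{o}lder's inequality gives
$$
\E \eta^2 e^{y_j^2} \leq 9r \|\xi\|_{L_{q_0}}^2 \bigl(\E R^r e^{ry_j^2/2}\bigr)^{2/r} \leq 27r\|\xi\|_{L_{q_0}}^2,
$$
and the claim follows because $\sqrt{27} \leq 15/e$.
\endproof

The next lemma controls all the order statistics of $Z$ at once.

\begin{Lemma} \label{lemma:order}
Assume that $\E \eta^2 e^{y_j^2} \leq 1$ for every $1 \leq j \leq n$. Let $(Y_i,\eta_i)_{i=1}^N$ be independent copies of $(Y,\eta)$, independent of the signs, and set $Z=N^{-1/2}\sum_{i=1}^N \eps_i\eta_iY_i$. Then
$$
\E \max_{1 \leq k \leq n} \frac{Z_k^*}{\sqrt{\log(en/k)}} \leq 6.
$$
\end{Lemma}

\proof For $a,b \in \R$, using that $(2k)! \geq (k!)^2$ and $b^{2k}/k! \leq e^{b^2}$,
$$
\cosh(ab) \leq 1+\sum_{k \geq 1} \frac{a^{2k}}{k!}\cdot\frac{b^{2k}}{k!} \leq 1+(e^{a^2}-1)e^{b^2} \leq e^{a^2}\bigl(1+a^2e^{b^2}\bigr).
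$$
Put $Q=N^{-1}\sum_{i=1}^N \eta_i^2$ and note that $\E Q \leq 1$. Given $\lambda \in \R$, take $a=\lambda\eta/\sqrt{N}$ and $b=y_j$. By independence,
\begin{equation} \label{eq:laplace}
\E e^{\lambda Z_j-\lambda^2Q}=\bigl(\E e^{-a^2}\cosh(ab)\bigr)^N \leq \Bigl(1+\frac{\lambda^2}{N}\Bigr)^N \leq e^{\lambda^2}.
\end{equation}
Now consider
$$
S=\frac{1}{n}\sum_{j=1}^n \sum_{m=1}^\infty \exp\bigl(\sqrt{m}|Z_j|-m(Q+2)\bigr).
$$
Applying \eqref{eq:laplace} with $\lambda=\pm\sqrt{m}$ shows that $\E S \leq 2\sum_{m \geq 1}e^{-m} \leq 2$.

Fix $1 \leq k \leq n$ and let $m=\lfloor \log(en/k) \rfloor$, so that $m \geq 1$ and $k/n \geq e^{-m}$. Keeping in $S$ only that value of $m$ and the $k$ largest of the $|Z_j|$,
$$
S \geq \exp\bigl(\sqrt{m}Z_k^*-m(Q+3)\bigr).
$$
Since $\log S \leq mS$, it follows that
$$
Z_k^* \leq (Q+3+S)\sqrt{m} \leq (Q+3+S)\sqrt{\log(en/k)}.
$$
The factor $Q+3+S$ does not depend on $k$, and its mean is at most $6$.
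\endproof

It remains to compare the sequence $\sqrt{\log(en/k)}$ with the gaussian vector. This step is standard, and its proof is included for completeness.

\begin{Lemma} \label{lemma:gaussian}
If $\|\cdot\|$ is $K$-unconditional and $z_k^* \leq \sqrt{\log(en/k)}$ for every $1 \leq k \leq n$, then $\|z\| \lesssim K^2\E\|G\|$.
\end{Lemma}

\proof Let $\mu_b$ be the median of $\max_{j \leq b}|g_j|$. Then $\mu_b \geq \mu_1>0$ and
$$
\sqrt{2/\pi}\,e^{-(\mu_b+1)^2/2} \leq Pr(|g_1|>\mu_b)=1-2^{-1/b} \leq 1/b,
$$
so $\mu_b \gtrsim \sqrt{\log(eb)}$. Given $k \leq \lceil n/2 \rceil$, choose $2k-1$ disjoint blocks of $b=\lfloor n/(2k-1) \rfloor \geq \max\{1,n/(4k)\}$ coordinates. The block maxima of $(|g_j|)_{j=1}^n$ exceed $\mu_b$ independently, each with probability $1/2$. With probability $1/2$ at least $k$ of them do, and thus
$$
\E g_k^* \geq \mu_b/2 \gtrsim \sqrt{\log(en/k)}.
$$
Write $z$ as a sum of two of its coordinate projections, each supported on at most $\lceil n/2 \rceil$ coordinates. The rearrangement of each is dominated by $C(\E g_k^*)_{k=1}^n$. By unconditionality and Jensen's inequality,
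$$
\|z\| \leq 2CK \bigl\|(\E g_k^*)_{k=1}^n\bigr\| \leq 2CK\, \E\bigl\|(g_k^*)_{k=1}^n\bigr\| \leq 2CK^2\,\E\|G\|.
$$
\endproof

\noindent{\bf Proof of Theorem \ref{thm:main}.} Set $\sigma=15L\sqrt{r}\,n^{1/p}\|\xi\|_{L_{q_0}}$, which we may assume is positive, and let $Z$ be as in \eqref{eq:Z}. By Lemma \ref{lemma:rescale}, $\xi X=\eta Y$ and the pair $(Y,\eta/\sigma)$ satisfies the assumption of Lemma \ref{lemma:order}. Hence, that lemma applies to $Z/\sigma$.

The symmetrization inequality (see \cite{LT}, Chapter 6) states that for any norm and independent, integrable random vectors $U_i$, one has $\E\|\sum_i (U_i-\E U_i)\| \leq 2\E\|\sum_i \eps_iU_i\|$. Combining it with Lemma \ref{lemma:gaussian} and Lemma \ref{lemma:order},
$$
{\cal M}_N(V) \leq 2\E\|Z\|_{V^\circ} \lesssim K^2\ell_*(V)\,\E\max_{1 \leq k \leq n}\frac{Z_k^*}{\sqrt{\log(en/k)}} \leq 6K^2\sigma\,\ell_*(V).
$$
\endproof

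\section{Necessity of the condition $p \geq r$} \label{sec:necessary}
This section plays no part in the proof of Theorem \ref{thm:main}. It shows that nothing is lost by assuming that $p \geq r$.

\begin{Theorem} \label{thm:necessary}
Let $n \geq 1$, $q_0>2$ and $1 \leq p<r=2q_0/(q_0-2)$, and set $V=B_1^n$, for which $\|\cdot\|_{V^\circ}$ is $1$-unconditional. There is an isotropic random vector $X$ with $\max_j\|x_j\|_{(p)} \leq 1$ for which
$$
\sup_{\xi,N} \frac{{\cal M}_N(V)}{\|\xi\|_{L_{q_0}}\ell_*(V)}=\infty,
$$
where the supremum is over $N \geq 1$ and nonzero, bounded functions $\xi$ of $X$.
\end{Theorem}

\proof Since $r>2$, we may increase $p$ and assume that $2 \leq p<r$. Take a symmetric random variable $w \in L_p \setminus L_r$ and an independent sign $\eps$, and set $x=(\eps+\delta w)/\|\eps+\delta w\|_{L_2}$. If $\delta>0$ is small enough then $\|x\|_{L_p} \leq \sqrt{2}$; as $\|x\|_{L_2}=1$, this gives $\|x\|_{(p)} \leq 1$. Also, $x$ is symmetric and $x \notin L_r$. Let the coordinates of $X$ be independent copies of $x$, so that $X$ is isotropic.

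For a large $T$, put
$$
\xi=|x_1|^{r/q_0}\IND_{\{|x_1| \leq T\}} \qquad {\rm and} \qquad A_T=\E|x_1|^r\IND_{\{|x_1| \leq T\}}.
$$
Then $\|\xi\|_{L_{q_0}}=A_T^{1/q_0}$, and because $2r/q_0+2=r$, the symmetric variable $\xi x_1$ has variance $A_T$. By the central limit theorem,
$$
\liminf_{N \to \infty}{\cal M}_N(V) \geq \liminf_{N \to \infty} \E\Bigl|\frac{1}{\sqrt{N}}\sum_{i=1}^N \xi_i\inr{X_i,e_1}\Bigr| \geq \sqrt{\frac{2}{\pi}}\,A_T^{1/2}=\sqrt{\frac{2}{\pi}}\,A_T^{1/r}\|\xi\|_{L_{q_0}},
$$
where $e_1=(1,0,...,0)$. Finally, $A_T \to \infty$ as $T \to \infty$.
\endproof

\begin{Remark}
The need for a lower bound on $p$ in terms of $q_0$ is hidden in the proof of Lemma 2.4 in \cite{M17}, which uses moments of order $3\log(eN/i)$ although these may exceed $p$. Note also that if $x$ is a standard gaussian variable in the computation above, then $A_T^{1/r} \to \|x\|_{L_r} \gtrsim \sqrt{r}$. Thus the dependence on $q_0$ in Theorem \ref{thm:main} is of the optimal order.
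\end{Remark}

\end{document}
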